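\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\def\be{\begin{equation}} \def\ee{\end{equation}}
\def\del{\partial} \def\eps{\epsilon} \def\G{\Gamma} \def\l{\lambda} \def\s{\sigma}
\def\tr{{\rm tr}\,} \def\hk{\hat k} \def\M{{\cal M}} \def\hP{\hat\Pi}
\newcommand{\rf}[1]{(\ref{#1})}
\newcommand{\vev}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf On-shell limit of 4-derivative scalar theory beyond one loop}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the scattering of massless oscillating modes in the 4d theory
$L=\frac12(\del^2\phi)^2+\frac14 g(\del\phi)^4$. Its off-shell correlators are known to be IR finite
to all orders, and its one-loop 4-point amplitude is finite on shell. We compute the two-loop amplitude,
which is again finite. At any order the singularities that arise when one leg is put on shell are
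governed by twist-zero operators, and a conformal Ward identity relates them to the trace anomaly.
They are absent through three loops in amputated functions with any number of legs.
At four loops there is a logarithmic divergence, which we find in closed form and which cannot be absorbed
into the normalization of the legs. Shift symmetry thus does not make the perturbative massless
S-matrix IR finite. For $g>0$ an RG summation restores a finite limit for each twist-zero operator.
\end{abstract}

\tableofcontents

\section{Introduction}

A scalar with the $\Box^2$ kinetic term is dimensionless in 4 dimensions, and its propagator grows
logarithmically with distance. Whether it has scattering amplitudes at all is thus an IR question, which
also arises in conformal and quadratic gravity. The simplest interacting example is the renormalizable
theory with the Euclidean action\footnote{The rescaling $\phi\to\sqrt2\,\phi$ gives the normalization of
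\cite{Ts}, with the same $g$. We use dimensional regularization with $d=4-2\eps$ and the $\overline{\rm MS}$ scheme.}
\be\label{act}
S=\int d^4x\,L\ ,\qquad L=\tfrac12(\del^2\phi)^2+\tfrac14 g\,(\del^m\phi\,\del_m\phi)^2\ ,\qquad
\l\equiv\frac{g}{(4\pi)^2}\ .
\ee
Tseytlin \cite{Ts} proposed to define its amplitudes by evaluating the effective action on the solutions of
$\Box\phi=0$, i.e.\ by taking $p_i^2\to0$ in the amputated functions $\G_N$. He argued that the shift
symmetry removes the IR divergences and confirmed this for the one-loop 4-point amplitude (see also \cite{BDP}).
He also noted that this amplitude violates the standard optical theorem.

There has since been progress in several directions. Holdom \cite{Ho} verified a version of the optical theorem
with an indefinite sum over states. Bateman and Turok \cite{BT} obtained positive tree-level probabilities
in a related model with a cubic coupling. The RG functions of \rf{act} are known beyond one loop \cite{Sa,De,An}:
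\be\label{rg}
\beta=\mu\frac{dg}{d\mu}=g\big(5\l+\tfrac59\l^2+\dots\big)\ ,\qquad \gamma_\phi=O(\l^3)\ .
\ee
Closest to the present work, Anderson, Bateman, Herzog and Turok \cite{An} proved that the
{\it off-shell} correlators are IR finite to all orders, leaving the on-shell limit open.
Holdom \cite{Ho26} found on-shell IR divergences at one loop, but they require the cubic coupling, which is absent
in \rf{act}. As far as we know, the on-shell limit in \rf{act} has not been studied beyond one loop.

One loop is in fact not a test of this limit. Every vertex of a one-loop diagram has two external legs, so
no single on-shell line splits into virtual ones. Such splitting first occurs at two loops, and the shift
symmetry does not suppress it: the operators $(n\cdot\del\phi)^r$ with null $n$ have twist zero for all $r$,
so any number of collinear lines contributes at leading power.

We shall find that the amplitudes are protected for a while by a different mechanism, the classical conformal symmetry.
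Our results are the following.
\begin{itemize}
\item[(i)] The two-loop 4-point function has a finite limit when all legs go on shell. It is given in \rf{two}.
\item[(ii)] When one leg goes on shell, $\G_N$ is at most logarithmically singular at any order.
The logarithms obey the exact identity \rf{ward} and are absent through three loops for all $N$.
\item[(iii)] At four loops $\G_4$ diverges as $\log p_1^2$, with the coefficient given in \rf{four}.
If the other legs are then taken close to the mass shell,
\be\label{near}
\frac{\del\G_4}{\del\log p_1^2}\ \to\ \frac{5\l^4}{144}\,\G_4^{(\rm tree)}
\Big[\sum_{i=2}^4\log\frac{p_i^2}{2p_1\cdot p_i}+O(1)\Big]\ .
\ee
\item[(iv)] For small $g>0$ the RG-summed contribution of each twist-zero operator has a finite limit.
\end{itemize}
The propagator acquires a logarithm already at three loops, through $\gamma_\phi$, but this affects only the
normalization of the legs. The divergence in (iii) is not of that kind.

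The methods are borrowed from QCD. We use the description of collinear lines by distribution amplitudes
\cite{ERBL} and the idea of constraining operator mixing by broken conformal Ward identities \cite{BKM}.
The relation between conformal symmetry and the on-shell limit in 2-derivative theories was studied in \cite{CHZ}.

Section 2 contains the two-loop computation. In section 3.1 we reduce the general problem to twist-zero operators,
in section 3.2 we derive the Ward identity, and in section 3.3 we use it to find the four-loop divergence.
The RG summation is done in section 3.4, and section 4 lists what remains open. Appendix A gives the two-loop
integrals, and Appendix B an independent check of the four-loop coefficient.

\section{Two-loop amplitude and beta-function}

With all momenta incoming, the vertex is $\G_4^{(\rm tree)}=2gV$, where
\be
V(p_1,p_2,p_3,p_4)=p_3\cdot W(p_1,p_2)\cdot p_4\ ,\qquad W_{mn}(p,q)=p\cdot q\,\delta_{mn}+p_mq_n+q_mp_n\ .
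\ee
On shell $V=\frac14(s^2+t^2+u^2)$, with $s=-(p_1+p_2)^2$, etc. We define the amplitude as the $p_i^2\to0$ limit of the
renormalized 4d function. At two loops this is not the same as setting $p_i^2=0$ in $d$ dimensions.
We first do the latter and then find the difference.

\subsection{Diagrams with on-shell momenta}

For symmetric matrices $W,W'$, Feynman parametrization gives
\begin{align}
&\int\!\frac{d^dq}{(2\pi)^d}\frac{[qW(k-q)]\,[qW'(k-q)]}{q^4\,(k-q)^4}
=\frac{b\,(k^2)^{-\eps}}{(4\pi)^{d/2}}\,\tr[\Pi(W)W']\ ,\qquad
b=\frac{\G(\eps)\G(2-\eps)^2}{\G(4-2\eps)}\ ,\label{bub}\\
&\Pi(W)=\tfrac14(\delta\,\tr W+2W)+\tfrac{\eta}{2}(\hk\hk W+W\hk\hk)
-\tfrac\eps2(\delta\,W_{\hk}+\hk\hk\,\tr W)+\eps(1+\eps)\,\hk\hk\,W_{\hk}\ .\label{Pi}
\end{align}
Here $\hk=k/|k|$, $W_{\hk}=\hk\cdot W\cdot\hk$ and $\eta=\eps/(1-\eps)$.
In the $s$-channel $W(p_1,p_2)=-\frac s2(\delta+\hk\hk+ee)$, where $e$ is the unit vector along $p_1-p_2$.
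To order $\eps^2$,
\be
\Pi=-\tfrac s2\Big[\big(\tfrac52-\tfrac12\eps+5\eps^2\big)\hk\hk+\big(2-\tfrac32\eps\big)(\delta-\hk\hk)+\tfrac12ee\Big]\ .
\ee
Let primes refer to $p_3,p_4$, and let $Y=\frac12[1+(e\cdot e')^2]=(t^2+u^2)/s^2$.
The single bubble and the chain of two bubbles involve, respectively,
\begin{align}
\tr(\Pi W')&=\tfrac14s^2B_1\ , & B_1&=13-11\eps+13\eps^2+Y\ ,\\
\tr\Pi\,\tr\Pi'+2\,\tr(\Pi\Pi')&=\tfrac14s^2B_2\ , & B_2&=121-222\eps+313\eps^2+Y\ .
\end{align}
The other two-loop diagram is a triangle. The legs $p_1$ and $p_2$ enter separate vertices, which are joined by a bubble,
and $p_3,p_4$ enter the third vertex. As shown in Appendix A, its integral is
$\frac12(4\pi)^{-d}\,bG\,(-s)^{2-2\eps}\,T$, where
\be\label{T}
G=\frac{\G(1-2\eps)^2\G(1+2\eps)}{\G(1-3\eps)}\ ,\qquad
T=\frac1{24\eps}\Big[37+7Y+\tfrac\eps2(31+13Y)+\tfrac{\eps^2}4(1081+187Y)\Big]\ .
\ee
The symmetry factors are those of $\phi^4$ theory: $\frac12$ for the bubble, $\frac14$ for the chain and $\frac12$ for each
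of the two triangles in a given channel. Let $Z$ be the renormalization constant of $g$, let $\ell_s=\log(-s/\mu^2)$, and include a factor
$e^{\gamma_E\eps}$ in each of $b$ and $G$. Then
\be\label{hard}
\G_4\big|_{p_i^2=0}=\frac g2\Big\{Z(s^2+t^2+u^2)-\sum_{s,t,u}s^2\Big[\l Z^2e^{-\eps\ell_s}\,bB_1
-\l^2e^{-2\eps\ell_s}\big(b^2B_2+8bGT\big)\Big]\Big\}\ ,
\ee
where
\begin{align}
6\eps\,bB_1&=13+Y+\tfrac\eps3(32+5Y)+\eps^2\big[\tfrac19(316+28Y)-\tfrac12\zeta_2(13+Y)\big]\ ,\\
36\eps^2(b^2B_2+8bGT)&=15(13+Y)+\tfrac\eps3(1007+119Y)+\eps^2\big[\tfrac1{18}(26719+3019Y)+\zeta_2(13Y-47)\big]\ .\nonumber
\end{align}
The first line is the one-loop result of \cite{Ts}. All poles in \rf{hard} cancel for
\be
Z=1+\frac{5\l}{2\eps}+\l^2\Big(\frac{25}{4\eps^2}+\frac5{36\eps}\Big)\ .
\ee
This reproduces both coefficients of $\beta$ in \rf{rg}, which were found off shell.\footnote{See eqs.~(8),(9) of
\cite{De} for a one-component field; our $g$ is their $\frac12\lambda+\mu$.}

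\subsection{Soft and collinear contributions}

Only the triangle can be singular at $p_i^2\to0$. Once the bubble is integrated, it becomes a sum of one-loop triangles with one
non-integer index. Each of these is a sum of four double series in $p_1^2/s$ and $p_2^2/s$ \cite{BD}, whose non-integer
prefactors are here $1$, $(p_1^2)^{-2\eps}$, $(p_2^2)^{-2\eps}$ and $(p_1^2p_2^2)^{-2\eps}$.
They correspond to the hard, the two collinear and the soft regions \cite{BS}. The hard one was computed above.
The others also start at zeroth power, and would produce logarithms if their leading coefficients had poles in $\eps$.

In the collinear region the leg $p\equiv p_1$ splits into three lines with momenta $x_ap$. Its contribution is
\be\label{conv}
\frac1{3!}\int[dx]\,H(x)\,\Phi(x)\ ,\qquad [dx]=d^3x\ \delta\big(1-\textstyle\sum_ax_a\big)\ .
\ee
Here $H$ is the sum of nine tree diagrams. In each of them two of the collinear lines meet a leg $p_i$ at a vertex,
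where $V=-2x_ax_b(p\cdot p_i)^2$, and the third line $c$ meets the remaining legs $p_j,p_l$. For $p^2=0$ and any $p_i^2$,
\be\label{H}
H=8g^2x_1x_2x_3\sum_{c=1}^3\sum_{i=2}^4h_i(v_c)\ ,\qquad
h_i(v)=\frac{(p\cdot p_i)^2\,[V+2v\,(p\cdot p_j)(p\cdot p_l)]}{(p_i^2+2v\,p\cdot p_i)^2}\ ,
\ee
where $v_c=1-x_c$ and $V=V(p,p_2,p_3,p_4)$. The function $\Phi$ is defined by its moments. Let
\be\label{O}
O=\prod_{a=1}^r\del_+^{k_a}\phi\ ,\qquad \del_+=n\cdot\del\ ,\qquad n^2=0\ ,\qquad k_a\geq1\ ,\qquad K=\sum_ak_a\ .
\ee
Write the 1PI function with one insertion of $O$ and one leg as $\G_O(p)=(in\cdot p)^Kf_O$, so that $f_O=1$ for $r=1$.
For $r=3$ we set $f_O=\int[dx]\,x_1^{k_1}x_2^{k_2}x_3^{k_3}\,\Phi$.

At lowest order $\G_O$ is the Fourier transform of $\vev{O(0)\,\del^4\phi(y)}=g\,\del^m\vev{O(0)J_m(y)}_0$, where
$J_m=\del_m\phi\,(\del\phi)^2$ and $\vev{\dots}_0$ is the free correlator. The basic contraction is
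\be\label{D}
D_a(y)=\vev{\del_+^{k_a}\phi(0)\,\phi(y)}_0=\frac{\G(k_a-\eps)}{16\pi^{2-\eps}}\,(2w)^{k_a}(y^2)^\eps\ ,\qquad
w\equiv\frac{n\cdot y}{y^2}\ .
\ee
Since $(\del w)^2=0$, $y\cdot\del w=-w$ and $\del^2w=-2(d-2)w/y^2$, we have
\be\label{null}
\del D_a\cdot\del D_b=-2\eps\,(k_a+k_b-2\eps)\,D_aD_b/y^2\ .
\ee
Put $l_a=k_a-\eps$ and $l=\sum_al_a$. The divergence of $\vev{OJ_m}_0=2\sum_c(\del D_a\cdot\del D_b)\del_mD_c$ is then
\be
\del^m\vev{OJ_m}_0=16\eps\,\Big[(1+\eps)\sum_{a<b}l_al_b+\eps\,l(l+1)\Big]\,\frac{D_1D_2D_3}{y^4}\ .
\ee
The Fourier transform supplies a factor $\G(2\eps)/\G(l+2)$. The resulting moments are Dirichlet integrals, and
\be\label{Phi0}
\Phi=\frac{g\,\G(1+2\eps)}{2(4\pi)^d\,(p^2)^{2\eps}}\
\frac{(1+\eps)(x_1x_2+x_2x_3+x_3x_1)+\eps}{(x_1x_2x_3)^{1+\eps}}+O(g^2)\ .
\ee
The pole expected from power counting has been cancelled by the factor of $\eps$ in \rf{null}.

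On shell, \rf{H} reduces to $H=2g^2Vx_1x_2x_3\sum_c(3-v_c)/v_c^2$. For $\eps\to0$ the contribution \rf{conv} of one leg,
divided by $\G_4^{(\rm tree)}$, is therefore
\be\label{coll}
\frac{\l^2}4\Big[\int_0^1dv\,(3-v)\big(1-\tfrac56v\big)+3\eps\int_0^1dv\,v^{-1-2\eps}\Big]
\ \to\ \frac{\l^2}4\Big(\frac{55}{36}-\frac32\Big)=\frac{\l^2}{144}\ .
\ee

In the soft region both lines $k,k'$ of the bubble are soft. Their emission from the leg $p_i$ gives the factor
$4g\,(p_i\cdot k)(p_i\cdot k')/[p_i^2+2p_i\cdot(k+k')]^2$, which corresponds to the operator
\be\label{eik}
\tfrac12g\int_0^\infty d\tau\,\tau\,e^{-\tau p_i^2}\,\big[\del_\tau\phi(2i\tau p_i)\big]^2\ .
\ee
The propagator between two such null rays is $\G(-\eps)(8\tau\tau'p_1\cdot p_2)^\eps/(16\pi^{2-\eps})$.
Each pair of legs thus gives the relative contribution
\be\label{soft}
\frac{g^2}2\Big[\frac{\eps^2\,\G(-\eps)\G(2\eps)}{16\pi^{2-\eps}}\Big]^2
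\Big(\frac{8\,p_1\cdot p_2}{p_1^2\,p_2^2}\Big)^{2\eps}\ \to\ \frac{\l^2}8\ .
\ee
Both \rf{coll} and \rf{soft} are finite. Hence the limit $p_i^2\to0$ at fixed ratios exists and does not depend on the ratios.
The four legs and six pairs add $\frac79\l^2$ to the constant $(\frac{3479}{216}+\frac{17}3\zeta_2)\l^2$ that comes from \rf{hard}.
The amplitude is
\begin{align}\label{two}
\G_4=\frac g2\Big\{&(s^2+t^2+u^2)\Big[1-\tfrac73\l+\big(\tfrac{3647}{216}+\tfrac{17}{18}\pi^2\big)\l^2\Big]\\
&+\sum_{s,t,u}\Big[(13s^2+t^2+u^2)\big(\tfrac16\l\,\ell_s+\tfrac5{12}\l^2\ell_s^2\big)
-\tfrac1{54}\l^2\big(527s^2+44t^2+44u^2\big)\ell_s\Big]+O(\l^3)\Big\}\ .\nonumber
\end{align}

\section{On-shell limit at higher loops}

We now let one leg $p$ of the renormalized amputated connected function $\G_N$ go on shell, at fixed $p\cdot p_i$.
The other momenta are kept off shell and non-exceptional. Primes on $f_O$ and $\Phi$ will denote derivatives with respect to
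$\ell=\log(p^2/\mu^2)$.

\subsection{Twist-zero operators}

In the parametric representation of a diagram the second Symanzik polynomial is linear in $p^2$ and $p\cdot p_i$.
For small $p\cdot p_i$ it is dominated by its value at $p\cdot p_i=0$, uniformly in $p^2\geq0$. The coefficients of the
expansion in $p^2$ and $\log p^2$ are therefore analytic in $p\cdot p_i$ near zero, and it is enough to find their Taylor series.
Physical kinematics is then reached by the usual continuation.

The Taylor series is given by the large momentum expansion \cite{Sm}. This states that at each order in $g$
\be\label{ope}
\G_N\ \simeq\ \sum_OC_O\,\G_O(p)\ ,\qquad p\to0\ .
\ee
The sum runs over renormalized local operators, including total derivatives. The $C_O$ are independent of $p$ and come from the
hard subdiagrams, expanded in the momenta of the remaining lines. In the theory \rf{act} each $O$ is an odd polynomial in the
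derivatives of $\phi$.

An operator with $K$ derivatives has dimension $K$, however many fields it contains. Its $\G_O$ is a tensor of rank at most $K$,
built of $p_m$ and $\delta_{mn}$ and homogeneous of degree $K$ up to logarithms. It thus has no negative powers of $p^2$,
and it survives at $p^2\to0$ only if $O$ is symmetric and traceless of rank $K$. These are the twist-zero operators \rf{O}.
We conclude that at each order $\G_N$ approaches a polynomial in $\ell$, and that all its $\ell$-dependence comes from the $f_O$ with $r\geq3$.

The coefficient of an operator with $r$ fields starts at order $g^{(N+r-3)/2}$, while the $L$-loop part of $\G_N$ is of order
$g^{N/2-1+L}$. A term $g^m$ in $f_O$ therefore first contributes at
\be\label{count}
L=m+\tfrac12(r-1)\ .
\ee
For $r=3$ the leading coefficients sum up to \rf{conv}, with $H$ the corresponding tree-level function with $N+2$ legs.

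\subsection{Conformal Ward identity}

Consider the special conformal transformation along the null vector $n$ that appears in $O$,
\be
\delta\phi=\xi\cdot\del\phi\ ,\qquad \xi^m=2(n\cdot x)x^m-x^2n^m\ ,\qquad
\del_m\xi_l+\del_l\xi_m=2\s\delta_{ml}\ ,\qquad \s=2n\cdot x\ .
\ee
The vector $\xi$ vanishes on the ray $x=\tau n$. The operators \rf{O} at the origin depend only on the field on this ray and mix
only among themselves. Hence the renormalized $O(0)$ is exactly invariant.

We assign $\phi$ weight zero also for $d\neq4$, so that shift symmetry stays manifest. Then
$\delta(\del\phi)^2=(\xi\cdot\del+2\s)(\del\phi)^2$ and
$\delta\,\del^2\phi=(\xi\cdot\del+2\s)\del^2\phi+(2-d)\,\del\s\cdot\del\phi$.
The last term drops out of the action, because
\be\label{imp}
\del_m\phi\,\del^2\phi=\del^l\big[\del_m\phi\,\del_l\phi-\tfrac12\delta_{ml}(\del\phi)^2\big]\ .
\ee
The bare action thus varies by $2\eps\int\s L_0$. Let ${\cal N}$ be twice the quadratic part of $L_0$ plus four times its quartic part.
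The $\mu$-independence of $L_0$ gives
\be
2\eps L_0=(\beta-2\eps g)\,\del_gL_0+(\eps-\gamma_\phi)\,{\cal N}\ .
\ee
The operators $\del_gL_0$ and ${\cal N}$ are finite up to total derivatives. The only even, shift-invariant total derivatives
of dimension 4 are $\del^2(\del\phi)^2$ and the divergence of \rf{imp}. Both are double derivatives and vanish when
integrated with the linear function $\s$.

The product of $\int\s L_0$ with $O(0)$ needs no counterterm either. Such a counterterm would be a local operator of dimension
$K-1$ and of degree $K+1$ in $n$. Since $n^2=0$, each $n$ must be contracted with a derivative, and there are too few of them.

We may therefore take $\eps\to0$. Lorentz invariance and dimensional analysis give $\vev{O(0)\phi(y)}=w^KF(\Lambda)$, with
$\Lambda=\log\mu^2y^2$. Using $\xi\cdot\del w=0$ and $\xi\cdot\del\Lambda=\s$ we get, to all orders,\footnote{The integral
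converges at large $z$ once the identity is differentiated in $y$. The lowest nontrivial operators in the product
$O(0)\,\del\phi(y)$ have dimension 2, so the correlator falls as $z^{-6}$ up to logarithms. The term $\gamma_\phi{\cal N}$ is
consistent with the failure of conformal invariance at the $d<4$ fixed point found in \cite{GNR}.}
\be\label{ward}
\s(y)\,w^K\,\frac{dF}{d\Lambda}=\int d^4z\ \s(z)\,\big\langle O(0)\,\phi(y)\,
\big[\beta\,\del_gL_0-\gamma_\phi\,{\cal N}\big](z)\big\rangle\ .
\ee
Unlike the RG equation, this identity does not contain the anomalous dimensions of $O$.

Let $r\geq3$ and work through order $g^3$. The ${\cal N}$ term does not contribute, since $\gamma_\phi=O(g^3)$ and a quadratic operator
cannot be contracted with $r+1$ fields. In $d=4$, eq.~\rf{null} shows that a vertex joined to $O$ by three lines vanishes at separated points.
In particular $\vev{O(0)J_m(y)}_0=0$ for $y\neq0$. Now apply $\del_y^4$ to \rf{ward} at $y\neq0$ and use the equation of motion.
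With $O_4=(\del\phi)^4$ we find
\be\label{master}
\del^4\Big[\s w^K\frac{dF}{d\Lambda}\Big]=\tfrac14\beta g\ \del^m\!\!\int d^4z\,[\s(y)+\s(z)]\,
\vev{O(0)\,O_4(z)\,J_m(y)}_0+O(g^4)\ .
\ee
The contact terms at $z=0$ and $z=y$ are proportional to correlators of the type $\vev{OJ_m}_0$ and can be ignored. The relation
$\del^2[(n\cdot y)^h(y^2)^{-\nu}]=4\nu(\nu-h-1)(n\cdot y)^h(y^2)^{-\nu-1}$ gives
\be\label{lhs}
\del^4(\s w^K)=64K(K+1)\,w^{K+1}/y^2\neq0\ .
\ee
So $dF/d\Lambda$ vanishes at orders $g$ and $g^2$, and is a constant at order $g^3$. For $r\geq5$ that constant is zero, as one of the
two vertices in \rf{master} must have three lines from $O$.

In momentum space $\vev{O\phi}$ is $\G_O$ times the full propagator. The latter has no logarithm below order $g^3$, and $f_O=O(g)$.
Comparing with \rf{D},
\be\label{fF}
f_O'=-\frac{(4\pi)^2}{2^K(K-1)!}\,\frac{dF}{d\Lambda}+O(g^4)\ .
\ee
Hence $f_O'=O(g^3)$. By \rf{count}, $\G_N$ has a finite limit at $p^2\to0$ through three loops, for every $N$.
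At four loops a logarithm can come only from the three-field operators with tree-level coefficients.

\subsection{Four-loop divergence}

Let us evaluate \rf{master} for $r=3$. The $\s(y)$ term contains $X_m=\int d^4z\,\vev{OO_4(z)J_m(y)}_0$, which is proportional to the
order $g$ part of $\vev{OJ_m}$. The counterterms and anomalies of $J_m$ at this order multiply free correlators with $O$, which vanish.
Thus $X$ has no logarithms and obeys the classical Ward identity $({\cal L}_\xi+2\s)X=0$, where ${\cal L}_\xi$ is the Lie derivative.
Its general form and its variation are
\be
X=\frac{w^{K-1}}{y^2}\big(c_1\,dw+c_2\,w\,d\Lambda\big)\ ,\qquad
({\cal L}_\xi+2\s)X=\frac{\s w^{K-1}}{y^2}\big[(c_1+c_2)\,dw+2c_2\,w\,d\Lambda\big]\ .
\ee
It follows that $X=0$.

In the $\s(z)$ term two fields $a,b$ of $O$ are contracted with $O_4(z)$, and the third field $c$ with $J_m(y)$. The first contraction gives
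$8\,\del^iD_a\del^jD_b\,\del_i\phi\,\del_j\phi$, which is a traceless source for a bubble. According to \rf{bub} and \rf{Pi}, a traceless source
$W$ induces $\vev{\del_m\phi\,\del_l\phi}=(\hP W)_{ml}/(96\pi^2)$, where up to an additive constant
\be\label{hP}
\hP=-\log k^2+\M\ ,\qquad \M W=\hk\hk W+W\hk\hk+(2\hk\hk-\delta)W_{\hk}\ .
\ee
The eigenvalues of $\M$ on the components of helicity $2,1,0$ with respect to $k$ are $0,1,3$. The right side of \rf{master} becomes
\be\label{rhs}
\frac{\beta g}{24\pi^2}\sum_c\del^m\Big[\del^lD_c\ \hP\big(\s\,\del D_a\,\del D_b\big)_{ml}\Big]\ ,\qquad
\del D_a=\frac{2^{k_a}k_a!}{(4\pi)^2}\,w^{k_a-1}\del w\ .
\ee
The source here has pure helicity zero. Indeed, with $j=k_a+k_b$, direct differentiation shows that
\be
\s\,w^{j-2}\,\del_mw\,\del_lw=\frac{2}{j(j+1)}\,\Delta_{ml}\,\chi_j\ ,\qquad
\Delta_{ml}=\del_m\del_l-\tfrac14\delta_{ml}\del^2\ ,\qquad \chi_j=\frac{(n\cdot y)^{j+1}}{(y^2)^j}\ .
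\ee
We also have
\be
(-\del^2)^\alpha\chi_j=\frac{4^\alpha\,\G(j+\alpha)\,\G(3)}{\G(j)\,\G(3-\alpha)}\,(y^2)^{-\alpha}\chi_j\ .
\ee
Its derivative at $\alpha=0$ gives $\hP\,\Delta\chi_j=\Delta[(\Lambda+{\rm const})\chi_j]$. Terms in which no derivative acts on $\Lambda$
are proportional to $\del_mw\,\del_lw$ and vanish on contraction with $\del^lw$. Using $\chi_j=y^2w^{j+1}$,
$\del w\cdot\del\Lambda=-2w/y^2$ and $\del^2\Lambda=4/y^2$, the others give
\begin{align}
\del^lw\,\Delta_{ml}(\Lambda\chi_j)&=-w^{j+1}\big[(j+2)\,\del_mw+2w\,\del_m\Lambda\big]\ ,\\
\del^m\big[w^{k_c-1}\,\del^lw\,\Delta_{ml}(\Lambda\chi_j)\big]&=4(K+j+1)\,w^{K+1}/y^2\ .
\end{align}
Combining this with \rf{lhs}, \rf{fF} and \rf{rhs}, and setting $j_c=K-k_c$, we obtain
\be\label{mom}
f_O'=-\frac{\beta g}{12(4\pi)^6}\,\frac{k_1!\,k_2!\,k_3!}{(K+1)!}\sum_{c=1}^3\frac{K+j_c+1}{j_c(j_c+1)}+O(g^4)\ .
\ee
For any function $\rho$ one has
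\be
\int[dx]\,x_1^{k_1}x_2^{k_2}x_3^{k_3}\rho(v_c)=\frac{k_a!\,k_b!}{(j_c+1)!}\int_0^1dv\,v^{j_c+1}(1-v)^{k_c}\rho(v)\ .
\ee
Hence \rf{mom} are the moments of
\be\label{kern}
\Phi'=-\frac{5g^3}{12(4\pi)^8}\sum_{c=1}^3\Big(\frac1{v_c^2}+\frac1{v_c}\Big)+O(g^4)\ .
\ee
Substituting \rf{kern} into \rf{conv} gives the four-loop logarithm in $\G_N$ for any $N$.

For $N=4$ we use \rf{H} and integrate over $x_1$ at fixed $v_3=v$. The term $c=3$ in \rf{kern} is constant, and the other two involve
\be
\int_0^vdx\,x(v-x)\Big[\frac1{(1-x)^2}+\frac1{1-x}\Big]=-\log(1-v)-v-\tfrac12v^2\ .
\ee
The result is
\begin{align}\label{four}
\lim_{p^2\to0}\frac{\del\G_4}{\del\log p^2}&=-\tfrac53\,g\l^4\sum_{i=2}^4\int_0^1dv\,R(v)\,h_i(v)+O(g^6)\ ,\\
R(v)&=(1-v)\Big[\tfrac16v(1+v)-2\log(1-v)-2v-v^2\Big]\ .\nonumber
\end{align}
As $\int_0^1R\,dv=\frac18$, for small $p$ this equals $-\frac5{24}g\l^4\,V\sum_i(p\cdot p_i)^2/p_i^4$.
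It is nonzero and cubic in $p$, while $\G_4^{(\rm tree)}$ is linear in $p$. It therefore cannot be cancelled by any factor that depends only on $p^2$.

For $p_i^2\to0$ the integral in \rf{four} is dominated by small $v$, where $R\to\frac16v$. It tends to
$\frac1{24}V\log(2p\cdot p_i/p_i^2)+O(1)$, which gives \rf{near}. The four-loop function is thus unbounded in every
neighbourhood of the on-shell point, and it contains double logarithms $\log p_1^2\,\log p_i^2$ of Sudakov type.

\subsection{RG summation}

For $g>0$ the running coupling $\bar g\simeq g/(1-\frac52\l\ell)$ vanishes on shell, so the logarithms can be summed.
Fix $K$ and collect the finitely many $f_O'$ with $r\geq3$ into a vector $f'$. Since $f_O$ is constant for $r=1$, the RG equation
for $f'$ involves only the block $\hat\gamma$ of the anomalous dimension matrix with $r\geq3$. Its solution is
\be\label{sol}
f'(\ell,g)={\rm P}\exp\Big[\int_g^{\bar g}\frac{d\tilde g}{\beta}\,(\hat\gamma-\gamma_\phi)\Big]\,f'(0,\bar g)\ .
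\ee
At order $g$ the diagrams with three lines from $O$ ending on the vertex are finite, by \rf{Phi0}. A pair of lines gives the factor
$-\frac16\l\hP$ acting on the source $\del D_a\del D_b$. This source is proportional to $k_a!\,k_b!$ at fixed $j$, and
its pole is a multiple of $\del_+^{j-2}(\del_+\phi)^2$. Therefore
\be
\hat\gamma=\tfrac13\l\sum_{a<b}P_{ab}+O(\l^2)\ ,\qquad
P:\ \ \del_+^{k_a}\phi\,\del_+^{k_b}\phi\ \mapsto\ \frac{6\,k_a!\,k_b!}{(j+1)!}\ \del_+^{j-2}(\del_+\phi)^2\ .
\ee
Introduce the scalar product in which the $\del_+^k\phi$ are orthogonal, with squared norms $k!\,(k-1)!$.
The vector $\del_+^{j-2}(\del_+\phi)^2$ then has squared norm $\frac16(j-2)!\,(j+1)!$, and its product with
$\del_+^{k_a}\phi\otimes\del_+^{k_b}\phi$ is $(j-2)!\,k_a!\,k_b!$. So $P$ is an orthogonal projector and the leading term of $\hat\gamma$ is non-negative.

The higher terms in the exponent of \rf{sol} are integrable at $\tilde g=0$, so the exponential stays bounded as $\bar g\to0$.
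Thus $|f'|\leq{\rm const}\ \bar g^3\sim|\ell|^{-3}$, and every $f_O$ has a finite limit at $\ell\to-\infty$.
For example, $O=(\del_+\phi)^3$ has $\hat\gamma=\l$ and $f_O'=-\frac5{96}g^3/(4\pi)^8$, and its leading logarithms sum to
\be
f_O(\ell)-f_O(0)=\frac{5g^2}{528\,(4\pi)^6}\Big[1-\Big(\frac{\bar g}g\Big)^{11/5}\Big]\ .
\ee
The limit is of order $g^2$. The logarithms that start at four loops thus shift the on-shell value by an amount of three-loop size.

\section{Concluding remarks}

In the model \rf{act} shift symmetry makes the off-shell correlators finite and excludes power singularities when a leg goes on shell.
The absence of logarithms at low orders has a separate origin, in conformal symmetry. This protection ends at four loops, where
the divergence is proportional to the beta-function. Beyond that order the S-matrix of \cite{Ts} cannot be defined as a limit of Green
functions order by order in $g$.

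Some questions remain open. We established the simultaneous limit of all legs only at two loops. At three loops we showed that there are
no singularities in any single leg, but did not analyse the soft regions that involve several legs.
The result of section 3.4 concerns one leg and holds term by term in the expansion \rf{ope}. We have not shown that the summed terms
converge for on-shell values of the other momenta.

We also did not consider the cubic coupling, or the inclusive probabilities of \cite{Ho,BT}. A cancellation of on-shell divergences in
such probabilities was suggested in \cite{An}. The kernel \rf{kern} gives an explicit virtual contribution against which such a
cancellation could be tested in the quartic theory.

\appendix
\section{Basic two-loop integrals}

Set $s=-1$. Let $k$ be the momentum of the bubble in the triangle diagram, and define
\begin{align}
&q_1=p_1+k\ ,\qquad q_2=p_2-k\ ,\qquad \kappa=k^2\ ,\qquad r_i=q_i^2/\kappa\ ,\nonumber\\
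&A=r_1+r_2\ ,\qquad C=r_1r_2\ ,\qquad U=(1-r_1)(1-r_2)\ .
\end{align}
Then $2p_1\cdot k=\kappa(r_1-1)$ and $2p_2\cdot k=\kappa(1-r_2)$. Terms containing $r_1^2$ or $r_2^2$ give scaleless integrals and are dropped.
By \rf{Pi}, the bubble contributes $B=\tr[\Pi(W(p_1,q_1))\,W(p_2,q_2)]$, i.e.
\begin{align}
&B=\tfrac12+\tfrac12\kappa\big[U-(1+\eta)C\big]+\tfrac14\kappa^2\big(b_0U+b_1AU+b_2C\big)\ ,\\
&b_0=14-15\eps+9\eps^2+4\eta\ ,\qquad b_1=2\eta-\eps+3\eps^2\ ,\qquad b_2=\eps+\eps^2\ .\nonumber
\end{align}
The third vertex gives $M=2\,q_1\cdot W(p_3,p_4)\cdot q_2$. The part of $k$ orthogonal to $p_1,p_2$ has $k_\perp^2=\kappa+\kappa^2U$.
Averaging over its direction,
\be
M=\tfrac12(1+Y)-Y\kappa A+(1-Y)\kappa^2C+\big[(3+\eta)Y-2-\eta\big]\,k_\perp^2\ .
\ee
We need $T=\vev{MB}$, where $\vev{\dots}=G^{-1}\pi^{-d/2}\int d^dk\ \kappa^{-\eps}q_1^{-4}q_2^{-4}(\dots)$.
The standard triangle integral with two null legs is
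\be
\int\frac{d^dk}{\pi^{d/2}}\frac1{\kappa^{\nu_0}(q_1^2)^{\nu_1}(q_2^2)^{\nu_2}}
=\frac{\G(\frac d2-\nu_0-\nu_1)\,\G(\frac d2-\nu_0-\nu_2)\,\G(\nu-\frac d2)}{\G(\nu_1)\,\G(\nu_2)\,\G(d-\nu)}\ ,\qquad
\nu=\sum_i\nu_i\ .
\ee
For $i_1,i_2\in\{0,1\}$ it implies
\be
\vev{\kappa^jr_1^{i_1}r_2^{i_2}}=t_j\,(j-1-2\eps)^{2-i_1-i_2}\ ,\qquad
t_1=\frac1{4\eps^2}\ ,\qquad t_{j+1}=-\frac{j-1-2\eps}{j-3\eps}\,t_j\ .
\ee
Summing over $j=0,\dots,4$ we find, up to $O(\eps^2)$,
\begin{align}
\vev{B}&=-\tfrac14+\tfrac{55}8\eps\ , &
\vev{\kappa AB}&=-\tfrac9{4\eps}-\tfrac58-\tfrac{127}{16}\eps\ ,\nonumber\\
\vev{\kappa^2CB}&=\tfrac{17}{24\eps}+\tfrac{23}{16}+\tfrac{455}{96}\eps\ , &
\vev{k_\perp^2B}&=-\tfrac5{12\eps}+\tfrac{13}{24}-\tfrac{77}{48}\eps\ .
\end{align}
These give \rf{T}. As a further check, replacing the third vertex by $q_1\cdot q_2=\frac12(1-\kappa A)$ and adding the bubble chains
leads to the anomalous dimension $3\l-\frac32\l^2$ for $(\del\phi)^2$. This agrees with eq.~(10) of \cite{De}.

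\section{Bubble chains}

Here we check \rf{mom} and \rf{near} on a class of diagrams that can be computed without the Ward identity. Keep only the diagrams in which
a pair of lines passes through a chain of bubbles in the traceless channel, as happens in a large $N$ limit of the multi-scalar model.
Each bubble gives a factor $-\frac16\l\hP$. The coupling in this channel thus runs with $\beta=\frac13g\l$, and we should find $\frac1{15}$ of the
full coefficients.

The Fourier transform of $\del w\,\del w$ is $\frac{\pi^2}3\hP\,nn$, up to a contact term. More generally, $(y^2)^{-\alpha}\del w\,\del w$ is the conformal
two-point function of a spin 2 operator of dimension $2+\alpha$. The helicity $2,1,0$ parts of its transform are proportional to \cite{Do}
\be
(k^2)^\alpha\Big(1,\ \frac{2-\alpha}{2+\alpha},\ \frac{(2-\alpha)(1-\alpha)}{(2+\alpha)(1+\alpha)}\Big)
=\exp\big[-\alpha\hP-\tfrac1{12}\alpha^3\M^2+O(\alpha^5)\big]\ .
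\ee
Write $\simeq$ for equality up to $\del w\,\del w$ times logarithms; such terms drop out below. Expanding in $\alpha$ gives
$\hP\,nn\simeq\hP^2nn\simeq0$ and
\be
\hP^3nn\simeq-\tfrac12\M^2nn\simeq-\tfrac12\log k^2\ nn-(n\cdot\hk)^2(4\hk\hk-\delta)\ .
\ee
In position space this means
\be\label{chain}
\hP^2(\del w\,\del w)_{ml}\simeq\frac{n_mn_l}{6y^4}-\tfrac13\Delta_{ml}\,w^2\ .
\ee
Contracting with $\del^lw$ and taking the divergence gives $4w^3/y^4$. For $O=(\del_+\phi)^3$ we thus get
\be
\vev{O\,\del^4\phi}=12g\,\Big(\frac\l6\Big)^2\frac{8}{(4\pi)^6}\,\frac{4w^3}{y^4}=192\,\frac{dF}{d\Lambda}\,\frac{w^3}{y^4}\ ,
\qquad f_O'=-\frac{g^3}{288\,(4\pi)^8}\ .
\ee
This is $\frac1{15}$ of the value given by \rf{mom}.

We can also insert \rf{chain} between two soft operators \rf{eik}. Since $w$ is constant along the second ray, only the first term contributes.
The correlator of the two $(\del_\tau\phi)^2$ is $\l^2/[108(4\pi)^4\tau^2\tau'^2]$. The soft factor is then
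$\frac1{432}\l^4\int d\tau\,d\tau'/(\tau\tau')$, cut off at $\tau\sim1/p_1^2$ and $\tau'\sim1/p_i^2$. Its double logarithm is $\frac1{15}$ of that in \rf{near}.

\begin{thebibliography}{99}\small
\bibitem{Ts} A.~A.~Tseytlin, ``Comments on 4-derivative scalar theory in 4 dimensions,''
Theor. Math. Phys. {\bf 217} (2023) 1969 [arXiv:2212.10599].
\bibitem{BDP} D.~Buccio, J.~F.~Donoghue and R.~Percacci, ``Amplitudes and renormalization group techniques: a case study,''
Phys. Rev. D {\bf 109} (2024) 045008 [arXiv:2307.00055].
\bibitem{Ho} B.~Holdom, ``Running couplings and unitarity in a 4-derivative scalar field theory,''
Phys. Lett. B {\bf 843} (2023) 138023 [arXiv:2303.06723]; ``UV-complete 4-derivative scalar field theory,''
Nucl. Phys. B {\bf 1000} (2024) 116472 [arXiv:2402.09223].
\bibitem{BT} S.~Bateman and N.~Turok, ``Escape from Ostrogradsky via hidden ghost parity,'' arXiv:2607.00096.
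\bibitem{Sa} M.~Safari, A.~Stergiou, G.~P.~Vacca and O.~Zanusso, ``Scale and conformal invariance in higher derivative shift
symmetric theories,'' JHEP {\bf 02} (2022) 034 [arXiv:2112.01084].
\bibitem{De} L.~Delzescaux, C.~Duclut, D.~Mouhanna and M.~Tissier, ``Auxiliary fields approach to shift-symmetric theories,''
arXiv:2307.00600.
\bibitem{An} M.~Anderson, S.~Bateman, F.~Herzog and N.~Turok, ``On divergences in a four-derivative scalar field theory,''
arXiv:2608.12210.
\bibitem{Ho26} B.~Holdom, ``UV/IR scale dependence in a four-derivative scalar field theory,'' arXiv:2609.04347.
\bibitem{ERBL} A.~V.~Efremov and A.~V.~Radyushkin, Phys. Lett. B {\bf 94} (1980) 245;
G.~P.~Lepage and S.~J.~Brodsky, Phys. Rev. D {\bf 22} (1980) 2157.
\bibitem{BKM} V.~M.~Braun, G.~P.~Korchemsky and D.~M\"uller, ``The uses of conformal symmetry in QCD,''
Prog. Part. Nucl. Phys. {\bf 51} (2003) 311; V.~M.~Braun, A.~N.~Manashov, S.~Moch and M.~Strohmaier,
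``Two-loop conformal generators for leading-twist operators in QCD,'' arXiv:1601.05937.
\bibitem{CHZ} D.~Chicherin, J.~Henn and S.~Zoia, ``Anomalous Ward identities for on-shell amplitudes at the conformal fixed point,''
arXiv:2207.12249.
\bibitem{BD} E.~E.~Boos and A.~I.~Davydychev, Theor. Math. Phys. {\bf 89} (1991) 1052.
\bibitem{BS} M.~Beneke and V.~A.~Smirnov, Nucl. Phys. B {\bf 522} (1998) 321 [hep-ph/9711391].
\bibitem{Sm} V.~A.~Smirnov, ``Asymptotic expansions in limits of large momenta and masses,''
Commun. Math. Phys. {\bf 134} (1990) 109.
\bibitem{GNR} A.~Gimenez-Grau, Y.~Nakayama and S.~Rychkov, ``Scale without conformal invariance in dipolar ferromagnets,''
arXiv:2309.02514.
\bibitem{Do} V.~K.~Dobrev, G.~Mack, V.~B.~Petkova, S.~G.~Petrova and I.~T.~Todorov, Lect. Notes Phys. {\bf 63} (1977).
\end{thebibliography}

\end{document}
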